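# GAUSSIAN MAPS OF GENERAL K3 SURFACES VIA QUADRICS

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We give a short proof of the theorem of Ciliberto, Lopez and Miranda on the corank of the Gaussian maps of a general K3 surface and of its Veronese embeddings. Surjectivity follows from Kodaira vanishing when the polarization is a sum of two very ample divisors whose models contain no lines, one of the models being an intersection of quadrics. A single series of rank two lattices provides such a sum for a primitive polarization of any genus $g\ge 15$. The genera $2,3,4$ are settled together by a computation on the affine cone.

## 1. INTRODUCTION

We work over $\mathbb C$. For $g\ge 3$ let $\mathcal H_g$ be the family of smooth K3 surfaces $S\subset\mathbb P^g$ embedded by the complete linear system of an indivisible class $H$, so that $H^2=2g-2$. This family is irreducible, and its very general member has $\operatorname{Pic}S=\mathbb ZH$ (see [H]). Let $\mathcal H_2$ be the family of double planes branched along a smooth sextic, with $H$ the pull-back of a line.

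Two line bundles $L,M$ on $S$ have a Gaussian map
$$\Phi_{L,M}:\operatorname{Ker}\{H^0(L)\otimes H^0(M)\to H^0(L+M)\}\longrightarrow H^0(\Omega^1_S(L+M)),$$
given locally by $\sum s\otimes t\mapsto\sum(s\,dt-t\,ds)$. Since $\Phi_{L,L}$ kills symmetric tensors, it has the same image as its restriction $\Phi_L$ to $\bigwedge^2H^0(L)$.

Our aim is a simple proof of the main theorem of [CLM], in a slightly larger range.

**Theorem (1.1).** *Let $(S,H)$ be general in $\mathcal H_g$ and let $L=iH$. Then $\Phi_L$ has the following corank:*

| $i$ | $g$ | corank $\Phi_L$ |
|:-:|:-:|:-:|
| $1$ | $\ge 15$ | $0$ |
| $2$ | $2$ | $3$ |
| $2$ | $\ge 3$ | $0$ |
| $3$ | $2$ | $8$ |
| $3$ | $\ge 3$ | $0$ |
| $\ge 4$ | $\ge 2$ | $0$ |

*For every pair $(i,g)\ne(2,2)$ in the table, $\Phi_{L,kL}$ is surjective for all $k\ge2$.*

Here "general" refers to a dense Zariski open set that does not depend on $i$ or $k$. In [CLM] the first row requires $g\ge17$, and the last assertion requires $i\ge5$ when $g=2$. We do not claim that the bound $15$ is optimal.

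As in [CLM], we start from Ein's idea of applying a vanishing theorem on the blow-up of $S\times S$ along the diagonal (see also [BEL]). One needs the divisor induced by $L$ to remain positive after three copies of the exceptional divisor are subtracted. In [CLM], $L$ is split into three summands, each absorbing one copy. In small genus the summands cannot all be very ample. This leads to a study of base loci, to nine constructions on lattices of rank two and three, and to a separate argument on a Grassmannian in genus $6$. Ríos Ortiz [R], who also treats higher Gaussian maps, obtains the positivity instead from the Bayer–Macrì description [BM] of the nef cone of the Hilbert square $S^{[2]}$, which rests on Bridgeland stability.

Our simplification is that *one summand absorbs two copies* if it embeds $S$ as an intersection of quadrics without lines. Two very ample summands then suffice. We use $2H=H+H$ for $g\ge5$, and $H=A+B$ with $A^2=8$, $B^2=4$, $A\cdot B=g-7$ for $g\ge15$. No base locus appears, and nothing about hyperkähler manifolds is needed. Besides the irreducibility of $\mathcal H_g$, the theorems we use are Kodaira vanishing, Saint-Donat's results on projective models, and the existence of K3 surfaces with a given Picard lattice of rank at most two. We quote no result on Gaussian maps. In particular we reprove the coranks for $g=2$, which are due to Duflot [D].

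The morphism that the quadrics define on pairs of points is known: see [V], [OG] and, for the statement closest to ours, [RRS, section 2.3]. The surfaces of section 3 are among those of Mori [Mo] and Knutsen [K], and we compare discriminants as in [CLM] and [K]. Sernesi [S] used similar intersections of quadrics without lines to study a Gaussian map on a blown-up K3 surface, still with three summands.

Section 2 contains the criterion and the proof of the theorem. The required surfaces are constructed in section 3.

## 2. QUADRICS AND THE SURJECTIVITY OF GAUSSIAN MAPS

Let $S$ be a K3 surface and let $\pi:Y\to S\times S$ be the blow-up of the diagonal $\Delta$, with exceptional divisor $E$. Thus $K_Y=E$. For a divisor $D$ on $S$ we write $D_1,D_2$ for its pull-backs to $Y$ under the two projections. The first lemma is Ein's reduction.

**Lemma (2.1).** *If $L_1+L_2-3E$ is ample, then $\Phi_{M,N}$ is surjective whenever $M-L$ and $N-L$ are nef.*

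*Proof:* Up to a nonzero constant, $\Phi_{M,N}$ is the map on global sections induced by
$$\mathcal I_\Delta\otimes(M\boxtimes N)\to(\mathcal I_\Delta/\mathcal I_\Delta^2)\otimes(M\boxtimes N).$$
Its cokernel therefore injects into $H^1(\mathcal I^2_\Delta\otimes(M\boxtimes N))$. As $\pi_*\mathcal O_Y(-2E)=\mathcal I_\Delta^2$, this group injects into $H^1(Y,M_1+N_2-2E)$ by the Leray spectral sequence. The latter vanishes by Kodaira's theorem, because
$$M_1+N_2-2E=K_Y+(L_1+L_2-3E)+(M-L)_1+(N-L)_2.\qquad\blacksquare$$

**Lemma (2.2).** *Let $A$ be very ample, and suppose that the embedded surface $S\subset\mathbb P^r$ contains no line. Then:*

*(i) $A_1+A_2-E$ is ample;*

*(ii) if $S$ is an intersection of quadrics, $A_1+A_2-2E$ is base point free.*

*Proof:* Fix $p\in Y$ and a linear form $\ell$ that vanishes at neither projection of $p$. Near $p$ the two projections are given by $\mathbb C^{r+1}$-valued functions $x,y$ with $\ell(x)=\ell(y)=1$, and $\ell$ trivializes $A_1$ and $A_2$. The components of $y-x$ generate $\mathcal I_\Delta\cdot\mathcal O_Y=\mathcal O_Y(-E)$. Hence
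$$y=x+ev,\qquad v(p)\ne0,$$
where $e$ is a local equation of $E$ (a unit if $p\notin E$). Since $\ell(v)=0$, the vectors $x(p),v(p)$ span a line $\lambda(p)\subset\mathbb P^r$. It is the secant line determined by $p$ if $p\notin E$, and the tangent line in the direction $p$ if $p\in E$.

(i) We have $x\wedge y=e\,(x\wedge v)$. So the components of $x\wedge y$ give sections that generate $A_1+A_2-E$, and this divisor is the pull-back of the Plücker class under a morphism $\lambda:Y\to\mathbb G(1,r)$. Every line meets $S$ in a finite set, so it equals $\lambda(p)$ for only finitely many $p$. Thus $\lambda$ is finite, which proves (i).

(ii) Let $Q$ be the symmetric bilinear form of a quadric containing $S$. Expanding $Q(y,y)=0$ and using $Q(x,x)=0$, we get
$$Q(x,v)=-\tfrac12\,e\,Q(v,v),\qquad\text{hence}\qquad Q(x,y)=-\tfrac12\,e^2\,Q(v,v).$$
By the second identity, the global section $Q(x,y)$ of $A_1+A_2$ defines a section of $A_1+A_2-2E$, with local expression $-\frac12Q(v,v)$. If this section vanishes at $p$, then $Q(x,x)$, $Q(x,v)$ and $Q(v,v)$ all vanish at $p$, so the quadric contains $\lambda(p)$. But $\lambda(p)\not\subset S$, so some quadric through $S$ does not contain $\lambda(p)$. $\blacksquare$

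*Proof of Theorem (1.1):* Write $\Phi_{a,b}=\Phi_{aH,bH}$.

**The case $g\ge5$.** Let $L=2H$ with $g\ge5$, or $L=H$ with $g\ge15$. By Proposition (3.1) below, on some member of $\mathcal H_g$ we have $L=A+B$, where Lemma (2.2)(ii) applies to $A$ and Lemma (2.2)(i) applies to $B$. For this surface
$$L_1+L_2-3E=(A_1+A_2-2E)+(B_1+B_2-E)$$
is ample. The fourfolds $Y$ form a smooth projective family over the irreducible base $\mathcal H_g$, and ampleness is Zariski open. So $L_1+L_2-3E$ is ample for the general member. By Lemma (2.1), $\Phi_{a,b}$ is surjective for all $a,b\ge2$ if $g\ge5$, and for all $a,b\ge1$ if $g\ge15$.

**The case $g\le4$.** Now $R=\bigoplus_nH^0(S,nH)$ is a graded complete intersection. For $g=3,4$ it is the coordinate ring of a quartic in $\mathbb P^3$, or of the intersection of a quadric and a cubic in $\mathbb P^4$ [SD]. For $g=2$ we have
$$R=P[z]/(z^2-f)=P\oplus Pz,\qquad P=\mathbb C[x_0,x_1,x_2],\quad\deg z=3,\quad f\in P_6.$$

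Let $U$ be the complement of the vertex in $\operatorname{Spec}R$. It is a $\mathbb C^*$-bundle over $S$, and $W_m=H^0(\Omega^1_S(mH))$ is the space of $1$-forms of weight $m$ on $U$ that vanish on the Euler vector field. The Gaussian maps are given by the same formula as before, with $d$ now taken on $U$ (the use of the cone goes back to Wahl [W]). For homogeneous $s,t\in R$ put
$$[s,t]=(\deg s)\,s\,dt-(\deg t)\,t\,ds\ \in W_{\deg s+\deg t}.$$
This bracket is alternating and satisfies the Leibniz rule $[ss',t]=s[s',t]+s'[s,t]$.

*Claim* (2.3). *The $R$-module $W=\bigoplus_{m>0}W_m$ is generated by the brackets of pairs of variables.*

*Proof of Claim (2.3):* Call the variables $\xi_j$ and their degrees $w_j$, and let $c$ be the number of equations. The conormal sequence of $U$ in affine space is
$$0\to\mathcal O_U^{\oplus c}\to\bigoplus_j\mathcal O_U\,d\xi_j\to\Omega^1_U\to0.\tag{2.4}$$
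It stays exact on global sections, since $H^1(\mathcal O_U)=\bigoplus_{n\in\mathbb Z}H^1(S,nH)=0$. So any $\omega\in W_m$ can be written as $\sum a_j\,d\xi_j$, with $a_j\in R_{m-w_j}$ and $\sum w_ja_j\xi_j=0$. Then
$$\sum_j[a_j,\xi_j]=m\omega-d\Big(\sum_jw_ja_j\xi_j\Big)=m\omega,$$
and it remains to expand each $[a_j,\xi_j]$ by the Leibniz rule. $\blacksquare$ (for Claim (2.3))

Let $1\le n\le\min(a,b)$, and take $s,t\in R_n$, $u\in R_{a-n}$, $v\in R_{b-n}$. Then
$$\Phi_{a,b}(us\otimes vt-ut\otimes vs)=\tfrac2n\,uv\,[s,t].\tag{2.5}$$
For $g=3,4$ the ring $R$ is generated in degree one. So Claim (2.3) and (2.5) with $n=1$ show that $\Phi_{a,b}$ is surjective for all $a,b\ge1$.

From now on $g=2$. Suppose first that $a\ge3$ and $b\ge4$, and set $m=a+b$. Let $W'\subset W$ be the submodule generated by the $[x_j,x_l]$. By the Leibniz rule it contains the bracket of any two forms in $P$. Since
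$$R_{a-1}R_{b-1}\supseteq P_{a-1}(P_{b-1}+P_{b-4}z)=R_{m-2},$$
formula (2.5) with $n=1$ gives $W'_m\subset\operatorname{Im}\Phi_{a,b}$. Next, $2z[x_j,z]=[x_j,f]\in W'$, so Claim (2.3) gives
$$W_m=W'_m+\sum_jP_{m-4}\,[x_j,z].$$
For $q\in P_2$, expanding the brackets shows that
$$3q\,[x_j,z]=[qx_j,z]-3z\,[q,x_j]\equiv[qx_j,z]\pmod{W'}.$$
As $P_{m-4}=P_{a-3}P_{b-3}P_2$, formula (2.5) with $n=3$, $s=qx_j$, $t=z$ now shows that $\Phi_{a,b}$ is surjective. This covers $i\ge4$, $k\ge1$ and $i=3$, $k\ge2$.

It remains to find the coranks of $\Phi_{2H}$ and $\Phi_{3H}$. Let $r_n=\dim R_n$, so that $r_n=n^2+2$ for $n>0$, $r_0=1$, and $r_n=0$ for $n<0$. For $m>0$, contraction with the Euler field maps the $1$-forms of weight $m$ onto $R_m$, since it sends $ds$ to $ms$. Hence (2.4) gives
$$\dim W_m=3r_{m-1}+r_{m-3}-r_{m-6}-r_m,\qquad\dim W_4=18,\qquad\dim W_6=53.$$
The space $H^0(\Omega^1_{\mathbb P^2}(2i))$ has dimension $4i^2-1$ and equals $\sum P_{2i-2}[x_j,x_l]$, by the Euler sequence and the Koszul complex. So by (2.5), $\Phi_{iH}(\bigwedge^2P_i)$ is exactly the pull-back of this space to $S$.

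For $i=2$ we have $R_2=P_2$, and the corank is $18-15=3$.

For $i=3$ we have $\bigwedge^2R_3=\bigwedge^2P_3\oplus(P_3\wedge z)$. The image of the first summand has dimension $35$ and is invariant under $z\mapsto-z$. The second summand has dimension $10$ and maps injectively to anti-invariant forms, because $q\,dz-z\,dq=q^2\,d(z/q)\ne0$ for $0\ne q\in P_3$. The corank is $53-35-10=8$. $\blacksquare$

**(2.6)** *Remark.* For $g\le4$ the proof applies to every member of $\mathcal H_g$. The pair $(2,2)$ has to be excluded from the last assertion of the theorem. Indeed, for $g=2$ the image of $\Phi_{2,b}$ consists of forms $\sum t\,ds$ with $s\in P_2$. These vanish on $\partial/\partial z$, which is tangent to $U$ along $z=0$, whereas $x_0^{b-2}[x_0,z]$ does not.

## 3. CONSTRUCTION OF K3 SURFACES WITH TWO MODELS WITHOUT LINES

We now supply the surfaces used above for $g\ge5$.

**Proposition (3.1).** *Let $i=2$ and $g\ge5$, or $i=1$ and $g\ge15$. There is a member $(S,H)$ of $\mathcal H_g$ with $iH=A+B$, where $A$ and $B$ are very ample, neither of the two models of $S$ contains a line, and the model given by $A$ is an intersection of quadrics.*

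We need two classical facts. The first is that every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is the Picard lattice of a projective K3 surface [M, 2.9(i)]. After a change of sign and reflections in $(-2)$-classes, one given class of positive square may be assumed nef [BPV, VIII, Proposition 3.9]. The second is due to Saint-Donat.

**Lemma (3.2).** *Let $D$ be a nef indivisible class on a K3 surface, with $D^2\ge4$. Suppose that no divisor class $F$ has*
$$(F^2,\,F\cdot D)\in\{(0,1),\ (0,2),\ (-2,0),\ (-2,1),\ (0,3)\}.\tag{3.3}$$
*Then $D$ is very ample and its model contains no line. If $D^2\ge8$, the model is an intersection of quadrics.*

*Proof:* For such a $D$, the absence of the first three pairs is Saint-Donat's criterion for very ampleness ([SD]; see [K, section 2] for this formulation). A line would give the fourth pair. By [SD, Theorem 7.2], if $D$ is very ample and $D^2\ge8$, the ideal of the model is generated by quadrics unless the fifth pair occurs. $\blacksquare$

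*Proof of Proposition (3.1):* For $i=2$, take $S$ with $\operatorname{Pic}S=\mathbb ZH$ and put $A=B=H$. Every nonzero class has positive square and $H^2\ge8$, so Lemma (3.2) applies.

For $i=1$, set $d=g-7\ge8$. Take $S$ with $\operatorname{Pic}S=\mathbb ZA\oplus\mathbb ZB$, where $A$ is nef and
$$\begin{pmatrix}A^2&A\cdot B\\A\cdot B&B^2\end{pmatrix}=\begin{pmatrix}8&d\\d&4\end{pmatrix}.$$
This is possible because the lattice is even and has determinant $32-d^2<0$.

Let $D$ be $A$ or $B$. For any class $F$, the number $(F\cdot D)^2-D^2F^2$ is a multiple of $d^2-32$, which is at least $32$. For the pairs in (3.3) this number would lie between $1$ and $17$, so none of them occurs. By Lemma (3.2), $A$ has the required properties, and so does $B$ once we know that it is nef.

By Riemann–Roch $B$ is effective. If it is not nef, there is an irreducible curve $\Gamma\sim\alpha A+\beta B$ with $B\cdot\Gamma\le-1$ and $\Gamma^2=-2$. All entries of the intersection matrix are positive, so $\alpha\beta<0$. Also $A\cdot\Gamma\ge2$, as the model given by $A$ contains no line. In
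$$-2=\Gamma^2=\alpha\,(A\cdot\Gamma)+\beta\,(B\cdot\Gamma)$$
the two terms on the right therefore have the same sign, and their absolute values are at least $2$ and $1$. This is impossible, so $B$ is nef.

Finally, $H=A+B$ is very ample and indivisible, and $H^2=12+2d=2g-2$. Hence $(S,H)$ belongs to $\mathcal H_g$. $\blacksquare$
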